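\documentclass[twoside,10pt]{amsart}

\usepackage{amsthm,amsmath,amsfonts,amssymb}
\usepackage[T1]{fontenc}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thm*}{Theorem}
\newtheorem*{quest*}{Question}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{An elementary proof of Fasel's theorem on unimodular rows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $k$ be a field in which $-1$ is not a square. Fasel answered a question of Nori by showing that the unimodular row $(x_1^2-x_2^2,x_1x_2,x_3)$ over the quadric $\sum x_iy_i=1$ is not completable. We give a short proof of this theorem which uses only polynomials and quadratic forms over fields.
\end{abstract}

\maketitle

\section*{Introduction}

A row $(a_1,\ldots,a_n)$ over a commutative ring $A$ is \emph{unimodular} if its entries generate the unit ideal, and \emph{completable} if some matrix of $SL_n(A)$ has it as first row. For $n\geq 2$, a unimodular row is completable exactly when the stably free module $\ker(A^n\to A)$ that it defines is free. The classical sufficient condition is due to Suslin (\cite[Theorem 2]{Su}).

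\begin{thm*}[Suslin]
If $(a_1,\ldots,a_n)$ is unimodular and $m_1,\ldots,m_n$ are positive integers whose product is a multiple of $(n-1)!$, then $(a_1^{m_1},\ldots,a_n^{m_n})$ is completable.
\end{thm*}

Over a field $k$, this product is the length of $k[x_1,\ldots,x_n]/(x_1^{m_1},\ldots,x_n^{m_n})$. Nori asked whether the length is all that matters (see \cite{MK2}).

\begin{quest*}[Nori]
Suppose that $f_1,\ldots,f_n\in k[x_1,\ldots,x_n]$ generate an ideal with radical $(x_1,\ldots,x_n)$ and with colength divisible by $(n-1)!$. Is $(f_1(a),\ldots,f_n(a))$ completable for every unimodular row $a$ of length $n$ over a $k$-algebra?
\end{quest*}

For homogeneous $f_i$ over an algebraically closed field the answer is yes, by a theorem of Mohan Kumar (\cite{MK2}). In general it is no. Write
$$A_n=k[x_1,\ldots,x_n,y_1,\ldots,y_n]/(\textstyle\sum x_iy_i-1).$$
Our aim is to give an elementary proof of the following result of Fasel (\cite[Theorem 4.7]{Fa}), which is Theorem \ref{counter} below.

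\begin{thm*}[Fasel]
Let $k$ be any field in which $-1$ is not a square. The algebra $k[x_1,x_2,x_3]/(x_1^2-x_2^2,x_1x_2,x_3)$ has length $4$, and the row $(x_1^2-x_2^2,x_1x_2,x_3)$ is unimodular but not completable over $A_3$.
\end{thm*}

The original proof identifies an Euler class in a derived Grothendieck-Witt group of $A_3$ with a degree in the Witt group $W(k)$, and then computes this degree. It relies on localization, d\'evissage, homotopy invariance and the Mayer-Vietoris sequence for these groups. The result is also part of the classification of rank two bundles on $\mathrm{Spec}(A_3)$, obtained by Asok and Fasel over infinite perfect fields by means of $\mathbb A^1$-homotopy theory (\cite{AsF}). None of these tools is needed here. Beyond basic algebra, the only fact we quote is the existence of the residue homomorphism $W(L(z))\to W(L)$ for a field $L$.

The idea is visible when $k=\mathbb R$. Call the row $f=(f_1,f_2,f_3)$. The vector $(0,f_3,-f_2)$ is orthogonal to $f$ and vanishes along the first two coordinate axes. A completion of $f$ would turn this vector into a pair of functions $(a,b)$. On the unit sphere, this pair would have four simple zeros, all with the same sign, whereas the signs must add up to $0$.

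For an arbitrary field, we replace the sphere by the complement of the cone $t_1x_1^2+t_2x_2^2+t_3x_3^2=0$, where the $t_i$ are indeterminates. Clearing denominators, we get a curve $a=b=0$ in affine $3$-space, made of the two axes and of unknown components inside the cone (Section \ref{um}). A linear projection $\ell$ of this curve carries a quadratic form which stays nondegenerate at $\ell=0$ (Section \ref{form}), so the residues at $\ell=0$ contributed by the components add up to $0$. Multiplication by $\langle t_1,t_2,t_3,t_1t_2t_3\rangle$ kills the unknown contributions (Section \ref{witt}). Those of the two axes are then equal, and the relation $\langle 1,1\rangle=0$ in $W(k)$ follows (Section \ref{example}).

Several ingredients come from earlier work. Using the zeros of this vector as a quadratic obstruction is Fasel's idea (\cite[Proposition 3.2]{Fa}). The quadratic form is the residue form of Tate and Scheja-Storch (\cite[Appendix]{MR}, \cite{SS}), which was related to degrees by Eisenbud and Levine (\cite{EL}) and used in families by Kass and Wickelgren (\cite{KW}); we prove the little we need about it. Detecting a stably free module on the complement of a hypersurface, through the residue fields of that hypersurface, goes back to Mohan Kumar (\cite{MK1}). The closest argument we know is in the algebraic hairy ball theorem of Ananyevskiy and Levine (\cite{AL}, see also \cite{AnF}), where a Chow-Witt Euler class is computed modulo transfers from the quadric at infinity. What we add is the use of the generic cone, which reduces the whole obstruction to one residue in one variable.

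\subsection*{Conventions}
The field $k$ has characteristic different from $2$, as is automatic when $-1$ is not a square. Throughout, $t_1,t_2,t_3$ are indeterminates and
$$K=k(t_1,t_2,t_3),\qquad R=K[x_1,x_2,x_3],\qquad q=t_1x_1^2+t_2x_2^2+t_3x_3^2,$$
$$f=(f_1,f_2,f_3)=(x_1^2-x_2^2,\ x_1x_2,\ x_3).$$
Being a quadratic form of rank $3$, the polynomial $q$ is irreducible in $R$. Differentials are taken over $K$.

\section{Unimodular rows}\label{um}

We first extract two polynomials from a completion of $f$.

\begin{lem}\label{pair}
Suppose that $f$ is completable over $R[1/q]$. Then there are $a,b\in R$ without common factor and $m\in\mathbb Z$ such that, over $R[1/q]$,
\begin{enumerate}[(1)]
\item the ideals $(a,b)$ and $(f_2,f_3)$ are equal;
\item $f_1\,da\wedge db\equiv q^m\,df_2\wedge df_3$ modulo $(f_2,f_3)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $M\in SL_3(R[1/q])$ have rows $f,g,h$. Then $M\cdot(0,f_3,-f_2)^t=(0,a',b')^t$, where
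$$a'=g_2f_3-g_3f_2,\qquad b'=h_2f_3-h_3f_2.$$
As $M$ is invertible, $a'$ and $b'$ generate the ideal $(x_1x_2,x_3)$ of $R[1/q]$. This ideal is proper and lies in no proper principal ideal, so $a',b'$ are nonzero and have no common factor in $R[1/q]$. Choose $i,j\in\mathbb Z$ such that $a=q^ia'$ and $b=q^jb'$ belong to $R$ and are not divisible by $q$. Then $a,b$ have no common factor in $R$ and satisfy (1). Modulo $(f_2,f_3)$ we have
$$da\wedge db\equiv q^{i+j}(g_2h_3-g_3h_2)\,df_2\wedge df_3,\qquad 1=\det M\equiv f_1(g_2h_3-g_3h_2),$$
which gives (2) with $m=i+j$.
\end{proof}

\section{Witt groups}\label{witt}

\subsection{Residues}
For a field $L$ of characteristic not $2$, let $W(L)$ be the ring of nondegenerate quadratic forms modulo hyperbolic ones. Springer's residue map is the additive homomorphism $\partial_z:W(L(z))\to W(L)$ such that
$$\partial_z\langle w\rangle=0,\qquad \partial_z\langle zw\rangle=\langle w(0)\rangle$$
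whenever $w\in L(z)$ has neither a zero nor a pole at $z=0$ (\cite[Chapter IV, \S 1]{MH}). These formulas show that it is $W(L)$-linear. We set
$$\pi=\langle t_1,t_2,t_3,t_1t_2t_3\rangle\in W(K).$$

\begin{lem}\label{generic}
If $\pi\cdot\langle t_1^m,t_2^m\rangle=0$ in $W(K)$ for some $m\in\mathbb Z$, then $-1$ is a square in $k$.
\end{lem}

\begin{proof}
Since $\pi\langle t_1\rangle=\langle 1,t_1t_2,t_1t_3,t_2t_3\rangle=\pi\langle t_2\rangle$, the hypothesis gives $\pi+\pi=0$. The residues $\partial_{t_3},\partial_{t_2},\partial_{t_1}$ send $\pi$ successively to $\langle 1,t_1t_2\rangle$, $\langle t_1\rangle$ and $\langle 1\rangle$. Hence $\langle 1,1\rangle=0$ in $W(k)$, and so $X^2+Y^2$ has a nontrivial zero over $k$.
\end{proof}

\subsection{Transfers}
Let $C$ be a finite dimensional commutative algebra over a field $F$. An $F$-linear map $\tau:C\to F$ defines a symmetric bilinear form $\beta(e,e')=\tau(ee')$ on $C$. The local factors of $C$ are mutually orthogonal for $\beta$. The next lemma will dispose of the factors lying on the cone $q=0$.

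\begin{lem}\label{cone}
Suppose that $F\supset K$, that $C$ is local and that $\beta$ is nondegenerate. If $q$ has a nontrivial zero over the residue field of $C$, then $\pi\cdot\beta=0$ in $W(F)$.
\end{lem}

\begin{proof}
By symmetry, we may assume that the third coordinate of the zero is $1$. Lifting the other two, we get $z_1,z_2\in C$ with $t_1z_1^2+t_2z_2^2=-t_3(1+\nu)$ and $\nu$ nilpotent. By the binomial series $1+\nu$ is the square of a unit, so after rescaling $z_1,z_2$ we have $t_1z_1^2+t_2z_2^2=-t_3$. For all $X,Y\in C$ we then have
$$t_1(z_1X-t_2z_2Y)^2+t_2(z_2X+t_1z_1Y)^2=-t_3X^2-t_1t_2t_3Y^2.$$
The substitution on the left has determinant $-t_3$, so it is an automorphism of $C^2$. Applying $\tau$ gives an isometry $\langle t_1,t_2\rangle\otimes\beta\simeq\langle -t_3,-t_1t_2t_3\rangle\otimes\beta$.
\end{proof}

\section{The residue form}\label{form}

\subsection{The construction}
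Let $a,b\in R$ have no common factor and generate a proper ideal, and put $B=R/(a,b)$. We choose linear coordinates $\ell,u,v$ on $K^3$ as in Noether normalization. Since $K$ is infinite, we can first arrange that
$$a=cu^d+(\text{terms of lower degree in }u),\qquad c\in K^\times,\ d\geq 1.$$
By Gauss's lemma, $a$ and $b$ are coprime in $K(\ell,v)[u]$. Hence there are $\delta\in R$ and a nonzero $r\in K[\ell,v]$ with
$$\delta b\equiv r\pmod a.$$
After a linear change of $\ell,v$ and multiplication of $\delta,r$ by a constant, we have
$$r=c^{-1}v^s+(\text{terms of lower degree in }v),\qquad s\geq 1.$$
Finally, we rescale $\ell$ so that $d\ell\wedge du\wedge dv=dx_1\wedge dx_2\wedge dx_3$.

The $K[\ell]$-module $R/(a,r)$ is free on the monomials $u^iv^j$ with $i<d$ and $j<s$. In particular, its quotient $B$ is finite over $K[\ell]$. For $e\in R$, let $\sigma(e)\in K[\ell]$ be the coefficient of $u^{d-1}v^{s-1}$ in the class of $e$ modulo $(a,r)$, and set
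$$\tau(e)=\sigma(\delta e).$$
Then $\tau$ vanishes on $(a,b)$, and so induces a $K[\ell]$-linear map $\tau:B\to K[\ell]$.

We will extend scalars from $K[\ell]$ to a field $L$, which is either $K[\ell]/(\ell)$ or $F=K(\ell)$, without changing the notation. Order the monomials of $L[u,v]$ lexicographically, with $u>v$. In both cases the following facts hold.
\begin{enumerate}[(i)]
\item If $e\in L[u,v]$ has leading term $\gamma u^{d-1}v^{s-1}$, then $\sigma(e)=\gamma$. Indeed, the only monomials of $e$ that need reducing have degree less than $d-1$ in $u$, and reduction modulo $r$ does not affect the exponent of $u$.
\item Nonzero elements of $L[v]$ can be cancelled in congruences modulo $a$, because $L[u,v]/(a)$ is free over $L[v]$.
\end{enumerate}

\subsection{Two computations}
Let $\beta$ be the form $\tau(ee')$ on $B_F=F[u,v]/(a,b)$.

\begin{lem}\label{unramified}
The form $\beta$ is nondegenerate, and $\partial_\ell\beta=0$ in $W(K)$.
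\end{lem}

\begin{proof}
We first work modulo $\ell$. Let $e\in K[u,v]$ satisfy $\tau(ee')=0$ for all $e'$. Expand $\delta e$ modulo $(a,r)$ in the monomial basis. If this expansion had a leading term $\gamma u^iv^j\neq 0$, then $e'=u^{d-1-i}v^{s-1-j}$ would give $\tau(ee')=\gamma$ by (i). Therefore $\delta e\equiv wr \pmod a$ for some $w$. Multiplying by $b$ and cancelling $r$, we get $e\equiv wb\pmod a$. Thus the form $\tau(ee')$ on $B/\ell B$ is nondegenerate.

Lift an orthogonal basis of $B/\ell B$ to $e_1,\ldots,e_N\in B$. By Nakayama's lemma over $K[\ell]_{(\ell)}$, these elements span $B_F$. The matrix $(\tau(e_ie_j))$ has entries in $K[\ell]$ and is diagonal and invertible at $\ell=0$, so its leading principal minors $D_1,\ldots,D_N$ do not vanish at $\ell=0$. It follows that the $e_i$ form a basis of $B_F$, and that $\beta\simeq\langle D_1,D_2/D_1,\ldots,D_N/D_{N-1}\rangle$ has residue $0$.
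\end{proof}

Let $J=\frac{\partial a}{\partial u}\frac{\partial b}{\partial v}-\frac{\partial a}{\partial v}\frac{\partial b}{\partial u}$, so that $d\ell\wedge da\wedge db=J\,dx_1\wedge dx_2\wedge dx_3$.

\begin{lem}\label{simple}
Let $p=(u_0,v_0)\in F^2$ be a common zero of $a$ and $b$ with $J(p)\neq 0$. The restriction of $\beta$ to the local factor of $B_F$ at $p$ is $\langle J(p)\rangle$.
\end{lem}

\begin{proof}
In $F[u,v]$, write
$$a=a_1(u-u_0)+a_2(v-v_0),\qquad b=b_1(u-u_0)+b_2(v-v_0),\qquad r=r_1(v-v_0),$$
with $a_1=(a(u,v)-a(u_0,v))/(u-u_0)$. The determinant $\Delta=a_1b_2-a_2b_1$ satisfies $\Delta(p)=J(p)$ and
$$(u-u_0)\Delta=b_2a-a_2b,\qquad (v-v_0)\Delta=a_1b-b_1a.$$
Hence $e\Delta=e(p)\Delta$ for every $e\in B_F$. So $\Delta/J(p)$ is an idempotent, and the local factor at $p$ is the line $F\Delta$. Multiplying the second identity by $\delta$ and cancelling $v-v_0$, we find $\delta\Delta\equiv a_1r_1\pmod a$. The leading term of $a_1r_1$ is $u^{d-1}v^{s-1}$, so $\tau(\Delta)=1$ by (i). Therefore $\beta(\Delta,\Delta)=\tau(J(p)\Delta)=J(p)$.
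\end{proof}

\section{The counter-example}\label{example}

\begin{prop}\label{main}
If $f$ is completable over $R[1/q]$, then $-1$ is a square in $k$.
\end{prop}

\begin{proof}
Take $a,b,m$ as in Lemma \ref{pair}. By part (1) of that lemma, $a$ and $b$ vanish on the $x_1$-axis and on the $x_2$-axis. In particular they generate a proper ideal, and Section \ref{form} applies. Write $\ell=c_1x_1+c_2x_2+c_3x_3$. The coordinate rings of the two axes are quotients of $B$, hence finite over $K[\ell]$, and this forces $c_1c_2\neq 0$. The axes thus give two $F$-points of $\mathrm{Spec}(B_F)$, whose $x$-coordinates are
$$p_1=(\ell/c_1,0,0),\qquad p_2=(0,\ell/c_2,0).$$
Note that $q(p_i)=t_i(\ell/c_i)^2\neq 0$. Since $d\ell\wedge df_2\wedge df_3=(c_1x_1-c_2x_2)\,dx_1\wedge dx_2\wedge dx_3$, Lemma \ref{pair}(2) yields
$$J(p_i)=q(p_i)^m\cdot\frac{c_1x_1-c_2x_2}{x_1^2-x_2^2}(p_i)=q(p_i)^m\cdot\frac{c_i^2}{\ell}\qquad (i=1,2).$$
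By Lemma \ref{simple}, the local factor at $p_i$ contributes $\langle \ell t_i^m\rangle$ to $\beta$.

At any other point of $\mathrm{Spec}(B_F)$ we have $q=0$ by Lemma \ref{pair}(1), and $(x_1,x_2,x_3)\neq 0$ because $\ell$ is invertible. By Lemma \ref{cone}, the contribution of such a point is killed by $\pi$. Hence
$$\pi\cdot\beta=\pi\cdot\langle \ell t_1^m,\ell t_2^m\rangle\quad\text{in }W(F).$$
Applying $\partial_\ell$ and using Lemma \ref{unramified}, we obtain $0=\pi\cdot\langle t_1^m,t_2^m\rangle$ in $W(K)$. Lemma \ref{generic} finishes the proof.
\end{proof}

\begin{thm}\label{counter}
Let $k$ be any field in which $-1$ is not a square. The algebra $k[x_1,x_2,x_3]/(x_1^2-x_2^2,x_1x_2,x_3)$ has length $4$, and the row $(x_1^2-x_2^2,x_1x_2,x_3)$ is unimodular but not completable over $A_3$.
\end{thm}

\begin{proof}
We have $x_1^3=x_1f_1+x_2f_2$ and $x_2^3=x_1f_2-x_2f_1$. The homogeneous ideal $(f_1,f_2,f_3)$ therefore contains every monomial of degree $3$, and the quotient has basis $1,x_1,x_2,x_1^2$. In particular the radical of this ideal is $(x_1,x_2,x_3)$, so $f$ is unimodular over $A_3$.

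The assignment $x_i\mapsto x_i$, $y_i\mapsto t_ix_i/q$ defines a homomorphism $A_3\to R[1/q]$. It would carry a completion of $f$ over $A_3$ to a completion over $R[1/q]$, and there is none by Proposition \ref{main}.
\end{proof}

As $2!$ divides $4$, Nori's question has a negative answer for $n=3$ over every such field.

\begin{rem}
The hypothesis on $k$ cannot be dropped. If $i^2=-1$ in $k$, then $f_1\pm 2if_2=(x_1\pm ix_2)^2$, and $f$ is completable by Suslin's theorem.

The same substitution accounts for the longer rows $(f_1,f_2,x_3,\ldots,x_n)$ over $A_n$, with $n\geq 5$ odd, which are shown not to be completable in \cite[Corollary 4.6]{Fa}. Over $k(i)$ they become $(x_1^2,x_2^2,x_3,\ldots,x_n)$ after linear changes of the entries and of the variables. It is known that $(x_1^{m_1},\ldots,x_n^{m_n})$ is completable over $A_n$ only if $(n-1)!$ divides $m_1\cdots m_n$ (Suslin, Mohan Kumar and Nori; see \cite[\S 17]{Sw}), and $(n-1)!$ does not divide $4$. These longer rows lie outside the scope of Nori's question.
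\end{rem}

\end{document}
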